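\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.} }
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NOR}{NOR}
\DeclareMathOperator{\NOT}{NOT}

\title{Sophisticated Agents Pay for Their Sunk Cost Bias in Full}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent with sunk cost bias that has spent $K$ on a project feels that quitting would cost it a further $\lambda K$. Nobody collects this amount. We show that a sophisticated agent whose bias fluctuates nevertheless pays it in full. We work in the stochastic task graphs of Kleinberg, Oren, Raghavan and Sklar, and redraw the bias at every step from an arbitrary distribution with least value $\lambda$. If that value has probability zero, then as single steps become cheap the agent's payoff converges, uniformly over all graphs, to the payoff of an unbiased agent that is really charged $\lambda K$ for quitting. We also find the limiting distribution of the time at which the agent quits. On a hopeless project its total spending follows a Pareto law with exponent $1+1/\lambda$.

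The condition on the distribution is sharp. If $\lambda>0$ has probability $m>0$, the limiting payoff lies between the values for the fees $\lambda K$ and $(1-m)\lambda K$, and it is PSPACE-hard to tell the two ends apart. In particular, for a fixed bias it is PSPACE-complete to decide whether the agent starts, and PSPACE-hard to approximate its payoff within a constant fraction of the reward. Finally, we extend the equivalence between perceived and real costs to general planning problems with several simultaneous biases, including present bias.
\end{abstract}

\section{Introduction}

Suppose that you have spent \$1000 repairing an old car and have just learned that it will never run. Giving up would feel like wasting that money, so you buy one more part. You know this weakness of yours and can predict exactly how it will affect you later. How much more will you spend? The reluctance to abandon an investment is known as sunk cost bias \cite{AB,Thaler}, and an agent that correctly predicts its own biased behavior is called sophisticated \cite{OR99}.

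Biased planning has been studied in task graphs, first for present bias \cite{KO,GILP,KOR16} and then for present bias together with sunk cost bias \cite{KOR17}. Kleinberg, Oren, Raghavan and Sklar \cite{KORS} added uncertainty. Their agent walks through a directed acyclic graph with random transitions, paying for each step and collecting a reward if it reaches a target. Having spent $K$, it quits only if continuing is worth less than $-\lambda K$. They bound a sophisticated agent's loss and prove that computing its policy is \#P-hard. They also ask which heuristics could bypass this hardness, and how other biases can be brought into the stochastic setting.

Our goal is to determine what a sophisticated agent earns, and what it does, on each individual graph. The obstacle is that backward induction is not monotone for such an agent. Making a later stage worse can cause the agent to quit there, and this makes the earlier stages better.

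\xhdr{A Fluctuating Bias}
We let the agent draw the strength $\Lambda$ of its bias independently at each step, as Gravin et al.\ \cite{GILP} did for naive agents with present bias. We write $\lambda$ for the least value of $\Lambda$, and $m=\Pr[\Lambda=\lambda]$. The model of \cite{KORS} is the case $m=1$.

To see why this matters, return to the car. Suppose each further part costs \$1, and there is nothing left to try once the total bill reaches some large number $L$. With a fixed bias of $1/2$, an agent whose bill has reached $2L/3$ goes on to the end. Foreseeing this, it quits just before $2L/3$. For the same reason it quits just before $4L/9$, and so on. Its further spending can therefore be anything from \$0 to \$500, depending on the remote number $L$.

Now let the bias be uniform on $[0.50,0.55]$. By Proposition~\ref{prop:rate}, the expected further spending lies between \$485 and \$500 for \emph{every} $L\ge1500$. The perceived cost of quitting, about \$500, has become a real loss. The reason is that an agent who expects to quit soon has no reason to quit now. Quitting must therefore be slow enough that the expected waste matches the perceived cost.

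\xhdr{Results}
Let $\pi_s$ be the actual expected payoff of the sophisticated agent. Let $H_\mu$ be the payoff of an unbiased agent that must pay a real fee of $\mu K$ when it quits. This is the value of an ordinary stopping problem, and it is easy to approximate. Our main result (Theorem~\ref{thm:main}) is that for every distribution of the bias,
\begin{equation}\label{eq:intro}
H_\lambda-o(1)\;\le\;\pi_s\;\le\;H_{(1-m)\lambda}+o(1)
\end{equation}
as the largest cost of a single step tends to zero. The error does not depend on the size or shape of the graph. When $m=0$ the two sides agree, and the agent earns exactly what it would earn if the cost of quitting were real. The fluctuation may be arbitrarily small. Only the least value of the bias matters, and its mean plays no role.

The two agents earn the same amount but behave differently. The fee-paying agent stops at once, while the sophisticated agent lingers and quits at a random time. We give an explicit formula for its limiting hazard rate on every graph (Theorem~\ref{thm:behavior}). The formula yields the Pareto law for hopeless projects. It also gives an efficient heuristic for the fixed-bias model that is sophisticated up to an error on the order of one step's cost.

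We then show that no efficient algorithm can improve on \eqref{eq:intro} in general, unless $\mathrm{P}=\mathrm{PSPACE}$. Whenever $\lambda m>0$, it is PSPACE-hard to tell whether $\pi_s$ is at the lower or the upper end, even with arbitrarily cheap steps (Theorem~\ref{thm:hard}). This settles the complexity of the model of \cite{KORS}: the agent's first decision is PSPACE-complete, and it is PSPACE-hard to distinguish an agent that earns the optimal payoff from one that earns nothing.

Finally, we show that the equivalence is not special to sunk cost. It holds for any finite collection of fluctuating biases that discourage actions, provided that deferring is cheap and that the number of discouraged actions along a play is bounded (Theorem~\ref{thm:general}). For example, a sophisticated agent with present bias $b$ is known to pay at most $b$ times the optimal cost, and this is tight in the worst case \cite{KOR16}. If its bias fluctuates above $b$ and it can postpone cheaply toward a distant deadline, it pays this factor on \emph{every} graph.

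The closest earlier result we know of is due to Harris and Laibson \cite{HL}. In a continuous-time savings model, they identify the value function of a present-biased consumer with that of a time-consistent consumer with a modified utility function. Cycles like those in the car example appear in the work of O'Donoghue and Rabin \cite{OR99,OR01}, and Carroll et al.\ \cite{CCLMM} solve a stationary procrastination problem with independent cost shocks. The idea that delay dissipates a stake is also familiar from the war of attrition. Our theorems concern discrete backward induction and assume neither stationarity nor any particular stochastic structure.

\section{Model and Fee-Paying Agents}

A \emph{task graph} is a finite directed acyclic graph with a start node $s$. One sink is the target and carries a reward, which we normalize to $1$. Any other sink is a dead end with reward $0$. At a non-sink node $u$ the agent either quits, receiving $0$, or pays $c(u)\ge0$ and moves to $v$ with probability $p(u,v)$. The graph is \emph{$\delta$-fine} if every cost is at most $\delta$.

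A \emph{state} is a pair $(u,K)$, where $K\ge0$ is the sunk cost. Payoffs from a state count only future costs and rewards, so at a sink every payoff function equals the reward. For a function $f$ on states and a non-sink $u$, the value of continuing is
\[
\Cont f(u,K)=-c(u)+\sum_v p(u,v)\,f\bigl(v,K+c(u)\bigr).
\]

At each non-sink node the agent independently draws $\Lambda$ from a distribution $F$ on $[0,\infty)$. Let $\lambda$ be the minimum of the support of $F$, and let $m=\Pr[\Lambda=\lambda]$. A sophisticated agent knows the actual value $W$ of continuing, and it quits exactly when $W<-\Lambda K$. Its quitting probability $q$ and actual payoff $\pi_s$ are thus given by
\[
W=\Cont\pi_s,\qquad q=\Pr[W<-\Lambda K],\qquad \pi_s=(1-q)W.
\]
If $q>0$ then $W<-\lambda K\le0$. Hence at every non-sink state
\begin{equation}\label{eq:gain}
\pi_s=W+q|W|\ge W.
\end{equation}

For $\mu\ge0$, the \emph{fee-paying agent} is unbiased but is charged $\mu K$ if it quits. Its optimal payoff, net of the fee, satisfies
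\[
H_\mu=\max\{\Cont H_\mu,\,-\mu K\}.
\]
In particular, $H_0$ is the payoff $\pi_o$ of the optimal agent.

\begin{lemma}\label{lem:compare}
Let $\mu,e\ge0$.
\begin{enumerate}
\item[(a)] If $\pi_s\ge-\mu K-e$ at every state, then $\pi_s\ge H_\mu-e$.
\item[(b)] If $\pi_s\le\max\{W,-\mu K+e\}$ at every non-sink state, then $\pi_s\le H_\mu+e$.
\item[(c)] If $\mu'\ge\mu$, then $0\le H_\mu-H_{\mu'}\le(\mu'-\mu)(1+\mu)(1+K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow by backward induction, since $\pi_s=H_\mu$ at sinks. In (a), the induction hypothesis and \eqref{eq:gain} give $\pi_s\ge W\ge\Cont H_\mu-e$. In (b), the induction hypothesis gives $W\le\Cont H_\mu+e$.

In (c), the first inequality is clear. For the second, take an optimal stopping rule for $\mu$ and let $y$ be its expected further spending. Then $1-y\ge H_\mu\ge-\mu K$, so its expected final sunk cost is $K+y\le(1+\mu)(1+K)$. Now use the same rule with the fee $\mu'$.
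\end{proof}

\begin{claim}\label{clm:compute}
For fixed $\mu$, the value $H_\mu(s,0)$ of a $1$-fine graph can be computed within $\eps$ in time polynomial in the input size and $1/\eps$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:compare}(c) we may take $\mu$ rational. Let the graph have $n$ nodes, and round each cost up to a multiple of $\eta=\eps/((1+\mu)n)$. The payoff of each stopping rule changes by at most $\eps$. The sunk cost now takes $O(n/\eta)$ values, so dynamic programming applies.
\end{proof}

\section{The Payoff of a Sophisticated Agent}

\begin{theorem}\label{thm:main}
For every $F$ and $\eps>0$ there is a $\delta>0$ such that, at every state of every $\delta$-fine graph,
\[
H_\lambda-\eps(1+K)\;\le\;\pi_s\;\le\;H_{(1-m)\lambda}+\eps(1+K).
\]
In particular, if $\lambda m=0$ then $|\pi_s-H_\lambda|\le\eps(1+K)$.
\end{theorem}

For a fixed bias, the lower bound is close to the hybrid-agent argument of \cite{KORS}, which in effect charges the fee to the optimal agent. The main point is the upper bound. We first show that the value of continuing never falls much below $-\lambda K$. It follows that the agent quits only on draws very close to $\lambda$, which limits how much the option to quit can raise its payoff.

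Fix $\eta>0$ and a $\delta$-fine graph. Put
\[
\mu=\lambda+\eta,\qquad \rho=\Pr[\Lambda<\mu]>0,\qquad z=\frac{(1+\mu)\delta}{\rho},\qquad m_\eta=\Pr[\Lambda<\lambda+2\eta].
\]

\begin{lemma}\label{lem:floor}
At every state $\pi_s\ge-\mu K-z$, and at every non-sink state $W\ge-\mu K-2z$.
\end{lemma}
\begin{proof}
The first inequality holds at sinks. If it holds at the successors of $u$, then
\[
W(u,K)\ge-c(u)-\mu\bigl(K+c(u)\bigr)-z\ge-\mu K-z-\rho z.
\]
This gives the second inequality. If $W\ge-\mu K-z$, the first follows from \eqref{eq:gain}. Otherwise $|W|>z$, and the agent quits whenever $\Lambda<\mu$. Then \eqref{eq:gain} gives $\pi_s\ge W+\rho z\ge-\mu K-z$.
\end{proof}

\begin{lemma}\label{lem:ceiling}
At every non-sink state, $\pi_s\le\max\{W,\,-(1-m_\eta)\lambda K+2\lambda z/\eta\}$.
\end{lemma}
\begin{proof}
If $q=0$ then $\pi_s=W$. Otherwise $W<-\lambda K$, so $\pi_s\le-(1-q)\lambda K\le0$. If $K\ge2z/\eta$, Lemma~\ref{lem:floor} gives $-W\le(\lambda+2\eta)K$, and hence $q\le m_\eta$. If $K<2z/\eta$, the second term in the maximum is nonnegative.
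\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last two lemmas and Lemma~\ref{lem:compare}(a,b) give
\[
H_{\lambda+\eta}-z\;\le\;\pi_s\;\le\;H_{(1-m_\eta)\lambda}+2\lambda z/\eta.
\]
As $\eta\to0$ we have $m_\eta\downarrow m$. By Lemma~\ref{lem:compare}(c), we can choose $\eta$ so that replacing the two fees by $\lambda$ and $(1-m)\lambda$ changes each side by at most $\eps(1+K)/2$. We then choose $\delta$ so that $z$ and $2\lambda z/\eta$ are at most $\eps/2$. Neither choice depends on the graph.
\end{proof}

The fluctuation may even shrink with the step size, as long as it shrinks more slowly.

\begin{proposition}\label{prop:rate}
Let $\Lambda$ be uniform on $[\lambda,\lambda+\sigma]$, where $0<\sigma\le\lambda$. At every state of every $\delta$-fine graph,
\[
H_\lambda\le\pi_s\le H_\lambda+\lambda(1+\lambda)\,\delta/\sigma.
\]
\end{proposition}
\begin{proof}
If $K=0$ or $W\ge-\lambda K$, then $\pi_s=\max\{W,-\lambda K\}$. Otherwise write $W=-\lambda K-x$ with $x>0$. Then $q=\min\{1,x/(\sigma K)\}$, and
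\[
\pi_s+\lambda K=q\lambda K-(1-q)x\in[0,\lambda x/\sigma].
\]
Thus $\pi_s\ge-\lambda K$ at every state, which in turn gives $x\le(1+\lambda)\delta$. Apply Lemma~\ref{lem:compare}(a,b).
\end{proof}

Lemma~\ref{lem:floor} also shows that a slight underestimate of the bias changes behavior completely, as O'Donoghue and Rabin \cite{OR01} found for present bias. Suppose an agent draws its bias from $F$, but forecasts the value of continuing as if it were sophisticated with distribution $\hat F$. The naive agent of \cite{KORS} has $\hat F$ concentrated at $0$.

\begin{corollary}
If the least value $\hat\lambda$ of $\hat F$ is smaller than $\lambda$, there is a constant $C$ such that, on every $\delta$-fine graph, this agent never quits once $K\ge C\delta$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:floor} to $\hat F$ with $\eta=(\lambda-\hat\lambda)/2$. The forecast is at least $-\lambda K+\eta K-2z$, and $z=O(\delta)$.
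\end{proof}

\subsection{When a Sophisticated Agent Quits}

Assume $\lambda>0$ and write $H=H_\lambda$. At non-sink states define
\[
\Delta=H-\Cont H,\qquad r=\frac{\Delta}{\lambda K+\Delta},
\]
with $r=0$ when $\Delta=0$. Here $\Delta$ is what the fee-paying agent would lose by being forced to take one more step. Since $H\ge-\lambda K$ everywhere, we have $0\le\Delta\le(1+\lambda)c(u)$. The \emph{hazard rule} quits at each state with probability $r$.

\begin{claim}\label{clm:hazard}
The actual expected payoff of the hazard rule, with no fee charged, is $H$ at every state.
\end{claim}
\begin{proof}
By backward induction, continuing is worth $\Cont H$. If $\Delta=0$, this equals $H$. If $\Delta>0$, then $H=-\lambda K$ and $(1-r)\Cont H=-(1-r)(\lambda K+\Delta)=H$.
\end{proof}

The hazard rule is a heuristic for the fixed-bias model. It quits only where continuing is actually worth less than $-\lambda K$, and continuing is never worth less than $-\lambda K-(1+\lambda)\delta$. Each of its decisions is therefore within $(1+\lambda)\delta$ of the one that a biased agent with correct forecasts prefers. Running it with the rounded costs of Claim~\ref{clm:compute} takes polynomial time and adds $O(\eps)$ to this error.

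When $m=0$, the rule also describes what the sophisticated agent does. Start from a state $(u_0,K_0)$, and let $(u_i,K_i)$ be the random walk that runs to a sink without quitting. A subscript $i$ denotes evaluation at $(u_i,K_i)$. Given the walk, the sophisticated agent and the hazard rule reach step $i$ with probabilities
\[
S_i=\prod_{j<i}(1-q_j)\qquad\text{and}\qquad S'_i=\prod_{j<i}(1-r_j).
\]

\begin{theorem}\label{thm:behavior}
Suppose $\lambda>0$ and $m=0$. For all $\eps>0$ and $\kappa\in(0,1]$ there is a $\delta>0$ such that, on every $\delta$-fine graph and from every state with $\kappa\le K_0\le1/\kappa$,
\[
\E\max_i|S_i-S'_i|\le\eps.
\]
\end{theorem}

In particular, the two probabilities of reaching the target differ by at most $\eps$, and so do the two distribution functions of total spending. The individual probabilities $q_i$ may oscillate. The proof uses a standard second-moment estimate to show that their cumulative effect is determined by the payoffs.

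\begin{proof}
Fix $L>1/\kappa$, and let $T$ be the first $i$ such that $u_i$ is a sink or $K_i>L$. Take $\delta\le1$, so that $\kappa\le K_i\le L+1$ for $i\le T$. Below, $o(1)$ refers to $\delta\to0$ with $F,\kappa,L$ fixed, and is uniform over graphs and walks. We write $\E_i$ for expectation given the first $i$ steps.

Let $Y_i=(\pi_s-H)(u_i,K_i)$. By Theorem~\ref{thm:main}, there is an $e=o(1)$ such that $|Y_i|\le e$ for $i\le T$. For $i<T$ put $\alpha_i=q_i|W_i|$. Since $W_i-(\Cont H)_i=\E_iY_{i+1}$, equation \eqref{eq:gain} gives
\begin{equation}\label{eq:drift}
Y_i-\E_iY_{i+1}=\alpha_i-\Delta_i.
\end{equation}
Thus $\alpha_i=o(1)$. If $q_i>0$, then $-\lambda K_i>W_i\ge(\Cont H)_i-e\ge-\lambda K_i-o(1)$. As $\lambda K_i\ge\lambda\kappa>0$, we obtain
\begin{equation}\label{eq:logs}
-\ln(1-q_i)=(1+o(1))\frac{\alpha_i}{\lambda K_i},\qquad
-\ln(1-r_i)=(1+o(1))\frac{\Delta_i}{\lambda K_i}.
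\end{equation}
Let $A=(1+\lambda)(L+1)$. The bound on $\Delta$ and \eqref{eq:drift} give
\begin{equation}\label{eq:sums}
\sum_{i<T}\Delta_i\le A,\qquad \E\sum_{i<T}\alpha_i\le A+2e.
\end{equation}

Put $Z_i=\sum_{j<i}(\alpha_j-\Delta_j)$. By \eqref{eq:drift}, the process $N_i=Y_i-Y_0+Z_i$, stopped at $T$, is a martingale with increments $Y_{i+1}-\E_iY_{i+1}$. Hence
\begin{align*}
\E N_T^2&=\E\bigl[Y_T^2-Y_0^2\bigr]+\E\sum_{i<T}\bigl(Y_i^2-(\E_iY_{i+1})^2\bigr)\\
&\le e^2+2e\,\E\sum_{i<T}|\alpha_i-\Delta_i|=o(1).
\end{align*}
Doob's maximal inequality now gives $\E\max_{i\le T}|Z_i|=o(1)$. The weights $1/K_j$ are positive and nonincreasing, so summation by parts yields
\[
\max_{i\le T}\Bigl|\sum_{j<i}\frac{\alpha_j-\Delta_j}{K_j}\Bigr|\le\frac1\kappa\max_{i\le T}|Z_i|.
\]
Together with \eqref{eq:logs} and \eqref{eq:sums}, this shows that $\E\max_{i\le T}|\ln S_i-\ln S'_i|=o(1)$. Both probabilities are at most $1$, so also $\E\max_{i\le T}|S_i-S'_i|=o(1)$.

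The walk has steps $i>T$ only if $K_T>L$, and for those steps $|S_i-S'_i|\le S'_T+|S_T-S'_T|$. By Claim~\ref{clm:hazard}, the hazard rule earns at least $-\lambda K_0$, so its expected further spending is at most $1+\lambda K_0$. By Markov's inequality,
\[
\E\bigl[S'_T\mathbf 1_{\{K_T>L\}}\bigr]\le\frac{1+\lambda/\kappa}{L-1/\kappa}.
\]
Choose $L$ to make this at most $\eps/2$, and then choose $\delta$ small.
\end{proof}

\begin{corollary}
Suppose $\lambda>0$ and $m=0$, and fix $K_0>0$ and $x>1$. Place a sophisticated agent with sunk cost $K_0$ at the start of a $\delta$-fine path that leads to a dead end and has total cost at least $(1+\lambda)xK_0$. As $\delta\to0$,
\[
\Pr[\text{final sunk cost}>xK_0]\longrightarrow x^{-(1+1/\lambda)}.
\]
\end{corollary}
\begin{proof}
For small $\delta$ and $K_i\le xK_0+\delta$, finishing the path costs at least $\lambda K_i$, so $H_i=-\lambda K_i$. Hence $\Delta_i=(1+\lambda)c(u_i)$ whenever $K_i\le xK_0$. At the first $i$ with $K_i>xK_0$ we therefore have
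\[
-\ln S'_i=\sum_{j<i}\ln\Bigl(1+\frac{(1+\lambda)c(u_j)}{\lambda K_j}\Bigr)\longrightarrow\frac{1+\lambda}{\lambda}\int_{K_0}^{xK_0}\frac{dK}{K}.
\]
Apply Theorem~\ref{thm:behavior}.
\end{proof}

The limiting law has mean $(1+\lambda)K_0$. Its variance is infinite exactly when $\lambda\ge1$.

\section{Hardness in the Remaining Case}

We now show that when $\lambda m>0$, both ends of the interval in Theorem~\ref{thm:main} occur and are hard to tell apart. Payoffs in the next two statements are taken at $(s,0)$, and numbers are written in binary.

\begin{theorem}\label{thm:hard}
Suppose $\lambda>0$ is rational and $m>0$, and let $\gamma=m\lambda/(4+2\lambda)$. Fix $\delta>0$ and $\eps\in(0,\gamma)$. On $\delta$-fine graphs with $H_\lambda=0$ and $\gamma-\eps\le H_{(1-m)\lambda}\le\gamma$, it is PSPACE-hard to distinguish the following cases:
\begin{enumerate}
\item[(i)] the sophisticated agent does not start, so $\pi_s=0$;
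\item[(ii)] it starts, and $\pi_s\ge\gamma-\eps$.
\end{enumerate}
When $m=1$, we can also require $\pi_s=\pi_o$ in case (ii).
\end{theorem}

Like the reduction in \cite{KORS}, ours stores a subset sum in the sunk cost. The new ingredient is a node at which the agent may quit exactly when it would not quit at either of two successors. Such a node is a NOR gate.

\begin{proof}
We reduce from the \emph{subset-sum game}. The input consists of natural numbers $a_1,b_1,\dots,a_{2n},b_{2n}$ and $T$. In round $i$ a player chooses $a_i$ or $b_i$. The universal player moves in odd rounds and the existential player in even rounds. Deciding whether the existential player can force the sum to equal $T$ is PSPACE-complete \cite[Section 3]{FJ}.

\xhdr{A circuit}
We first express the game as a circuit whose elements compute Boolean functions of an integer $k$. A \emph{test} with threshold $\tau\ge0$ computes $[k<\tau]$. A \emph{gate} with shift $a\ge0$ and inputs $f_1,f_2$ computes $\NOR(f_1(k+a),f_2(k+a))$. A gate with equal inputs is a NOT.

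Let $\Phi_i(k)$ say that the existential player wins from round $i$ when the current sum is $k$. Then
\[
\Phi_{2n+1}(k)=\NOR\bigl([k<T],\NOT[k<T+1]\bigr).
\]
Given $\Phi_{i+1}$, two gates compute $U(k)=\NOT\Phi_{i+1}(k+a_i)$ and $V(k)=\NOT\Phi_{i+1}(k+b_i)$. We have $\Phi_i=\NOR(U,V)$ in a universal round, and $\Phi_i=\NOT\NOR(\NOT U,\NOT V)$ in an existential round. The answer to the game is the output $\Phi_1(0)$.

The circuit has $O(n)$ elements. All paths from the output to a given element have the same length, which we call its depth. Let $D$ be the largest depth. Let the integer $A\ge1$ bound every threshold and the total shift along every path.

\xhdr{The graph}
Let $\kappa=1/(2+\lambda)$, so that $m\lambda\kappa=2\gamma<1$. Fix a rational $\beta\in(0,\gamma]$, and set
\[
c_0=\frac1{C(D+1)},\qquad g=(1+\lambda)c_0,\qquad \nu=\frac{2g}{\beta},\qquad \eta=\frac{c_0}{2A}.
\]
Here $C$ is an integer, depending only on $F,\delta,\eps$, that is large enough to ensure
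\[
2c_0\le\delta,\qquad (D+1)c_0\le\kappa,\qquad g<\beta^2/64,\qquad g+3\nu\le\eps.
\]
These conditions imply $4g\le\nu<1/64$. The graph has three kinds of parts.
\begin{itemize}
\item A test with threshold $\tau$ at depth $d$ becomes a path to the target of total cost $1+\lambda(\kappa+dc_0+\tau\eta)$. Its first node costs $c_0$, and it has $O(1/c_0)$ further nodes, each costing at most $c_0$.
\item A gate with shift $a$ at depth $d$ becomes one node of cost $c_0+a\eta$. It leads to each of its two inputs with probability $\nu$. With probability $1-2\nu$ it leads to an auxiliary test with threshold $0$ at depth $d+1$.
\item From $s$ there is an entrance path of total cost $\kappa$, with $O(1/c_0)$ nodes whose costs lie in $(0,c_0]$. Its last node leads to the output gate with probability $1/2$, to a dead end with probability $3\nu$, and to the target otherwise.
\end{itemize}
The graph is $\delta$-fine and can be built in polynomial time. The agent reaches an element at depth $d$ with sunk cost $K=\kappa+dc_0+k\eta$, where $k\in[0,A]$ is the total shift so far. In particular, $\kappa\le K\le2\kappa$ and $\lambda K<2$.

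\xhdr{The agent evaluates the circuit}
Write $w=W+\lambda K$ and $x=\pi_s+\lambda K$. If $w\ge0$, the agent continues and $x=w$. If $-2g\le w<0$, then $q\ge m$, and so
\begin{equation}\label{eq:high}
x=(1-q)w+q\lambda K\in[2\gamma-2g,\,2]\subseteq[\beta,2].
\end{equation}
We prove by backward induction that at the first node of every element, and for every reachable $k$,
\[
w\in[-2g,0)\ \text{ if the element is true at }k,\qquad
w\in[0,4\nu]\ \text{ if it is false at }k.
\]

Consider a test. If the agent follows its path to the end, then at the first node $w=\lambda(k-\tau)\eta\in[-g/2,g/2]$. At each later node $w$ is larger by $1+\lambda$ times the amount paid in between, and hence by at least $g$. Working backward from the target, the agent indeed never quits at a later node. This proves the assertion for tests.

At a gate, let $x_1,x_2$ be the values of $x$ at its inputs, and let $x_0\in[0,g/2]$ be the value at its auxiliary test. All three are evaluated at $k+a$ and lie in $[0,2]$. We have
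\[
w=\nu x_1+\nu x_2+(1-2\nu)x_0-(1+\lambda)(c_0+a\eta).
\]
The subtracted term lies in $[g,2g]$, so $-2g\le w\le4\nu$. If some input is true, \eqref{eq:high} gives $w\ge\nu\beta-2g=0$. If both inputs are false, then
\[
w\le8\nu^2-g/2=32g^2/\beta^2-g/2<0.
\]
This completes the induction.

\xhdr{The payoffs}
Let $x$ be the value at the output gate, where $K=\kappa$. Taking the whole entrance path is worth
\[
\tfrac12-3\nu-\kappa+\tfrac12(x-\lambda\kappa)=x/2-3\nu.
\]
If $\Phi_1(0)$ is true, this is at least $\gamma-g-3\nu\ge\gamma-\eps>0$. The agent then continues along the whole entrance path, and (ii) holds. If $\Phi_1(0)$ is false, it is at most $-\nu$. Quitting partway along the path also gives a negative payoff, so $W(s,0)<0$ and (i) holds.

Finally, let $\mu\le\lambda$. From the output gate, the fee-paying agent either quits with a fee of at least $\mu\kappa$, or completes a test path at a net loss of at least $\lambda\kappa$. Its value there is thus $-\mu\kappa$, and
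\[
H_\mu(s,0)=\max\{0,\,(\lambda-\mu)\kappa/2-3\nu\}.
\]
Hence $H_\lambda=0$ and $H_{(1-m)\lambda}=\gamma-3\nu$. If $m=1$ and the output is true, then $x=\lambda\kappa=2\gamma$, so $\pi_s=\gamma-3\nu=H_0=\pi_o$.
\end{proof}

\begin{corollary}
For every fixed rational bias $\lambda>0$, deciding whether a sophisticated agent starts is PSPACE-complete. It is PSPACE-hard to approximate $\pi_s$ within any multiplicative factor, or within any additive constant smaller than $\lambda/(8+4\lambda)$.
\end{corollary}
\begin{proof}
Only membership in PSPACE remains. Evaluate the recursion for $W$ and $\pi_s$ depth first. Let the graph have $n$ nodes, and let $Q$ be the product of the denominators in the input. The recursion has depth at most $n$. Every payoff and sunk cost in it is a multiple of $Q^{-n}$ with absolute value at most $1+\sum_uc(u)$, so polynomial space suffices.
\end{proof}

Rationality of $\lambda$ is used only to write the graph down. The construction therefore also shows that $\pi_s-H_\lambda$ tends to zero uniformly over $\delta$-fine graphs \emph{if and only if} $\lambda m=0$.

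\section{Other Biases}

A \emph{planning problem} is a finite tree of histories. At each internal history $h$ the agent picks one of finitely many actions, which leads to a random child. Each leaf carries the total actual payoff of the play.

The agent has $\ell$ biases. Their strengths $\Lambda_1,\dots,\Lambda_\ell\ge0$ are independent and are redrawn at every history. Each $\Lambda_i$ has least value $\lambda_i$, and we assume $\Pr[\Lambda_i=\lambda_i]=0$. An action $a$ at $h$ has weights $w_i(h,a)\in[0,M]$, which determine a perceived surcharge and a fee:
\[
\Theta_a=\sum_i\Lambda_iw_i(h,a),\qquad \theta_a=\sum_i\lambda_iw_i(h,a).
\]
A weight can be the investment that the action writes off, the immediate effort it requires, or an indicator for leaving a default. An action is \emph{passive} if all its weights are zero, and \emph{active} otherwise.

Let $Q_a$ and $Q^H_a$ be the expectations of $\pi_s$ and $H$ at the child reached by $a$. The sophisticated agent picks an action $a^*$ that maximizes $Q_a-\Theta_a$, breaking ties by a fixed rule. The payoffs of the sophisticated and fee-paying agents are
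\[
\pi_s(h)=\E\,Q_{a^*},\qquad H(h)=\max_a\,(Q^H_a-\theta_a).
\]
The problem is \emph{$\delta$-deferrable} if every internal history has a passive action $a$ with $Q^H_a\ge H(h)-\delta$.

\begin{theorem}\label{thm:general}
Fix the distributions of the biases, $M$, $J$ and $\eps>0$. There is a $\delta>0$ such that $|\pi_s-H|\le\eps$ at every history of every $\delta$-deferrable problem in which no play contains more than $J$ active actions.
\end{theorem}

The bound does not depend on the horizon, the number of available actions or the size of the payoffs.

\begin{proof}
Define
\[
\omega(x)=x+\sum_i\lambda_i\,\E\min\Bigl\{M,\frac{x}{\Lambda_i-\lambda_i}\Bigr\}.
\]
By dominated convergence, $\omega(x)\to0$ as $x\to0$. For $\eta>0$, set
\[
e_0=0,\qquad x_j=2e_{j-1}+2\eta,\qquad e_j=e_{j-1}+\omega(x_j).
\]
Then $e_j\ge e_{j-1}+\eta$, and we can choose $\eta$ so that $e_J\le\eps$. Let
\[
\delta=\E\Bigl(\eta-M\sum_i(\Lambda_i-\lambda_i)\Bigr)^+.
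\]
We have $\delta\le\eta$, and $\delta>0$ because the biases are independent.

The \emph{rank} of a history is the largest number of active actions in a play that starts there. At rank $0$ we have $\pi_s=H$. We prove by backward induction that at rank $j\ge1$,
\[
H-e_{j-1}-\eta\le\pi_s\le H+e_j.
\]
Fix a history of rank $j$. Active actions lead to smaller ranks, so they satisfy $|Q_a-Q^H_a|\le e_{j-1}$. Let $P$ and $P^H$ be the maxima of $Q_a$ and $Q^H_a$ over passive actions. The induction hypothesis and deferrability give
\begin{equation}\label{eq:passive}
P^H-e_{j-1}-\eta\le P\le P^H+e_j,\qquad H-\delta\le P^H\le H.
\end{equation}
Let $V=\max_a(Q_a-\Theta_a)\ge P$, so that $\pi_s=\E V+\E\Theta_{a^*}$.

The lower bound is immediate if $P\ge H-e_{j-1}-\eta$. Otherwise \eqref{eq:passive} gives $P^H<H$, so some active action $a$ has $Q^H_a-\theta_a=H$. For this action, $Q_a-\theta_a\ge H-e_{j-1}>P+\eta$. Therefore
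\[
\pi_s\ge\E V\ge P+\E\bigl(\eta-(\Theta_a-\theta_a)\bigr)^+\ge P+\delta\ge H-e_{j-1}-\eta.
\]

For the upper bound, note that every active action satisfies $Q_a-\Theta_a\le Q_a-\theta_a\le H+e_{j-1}$. If $P>H+e_{j-1}$, the agent picks a passive action, and $\pi_s=P\le H+e_j$. Otherwise $V\le H+e_{j-1}$. By \eqref{eq:passive}, an active action can be chosen only if
\[
\sum_i(\Lambda_i-\lambda_i)w_i(h,a)=\Theta_a-\theta_a\le Q_a-\theta_a-P\le2e_{j-1}+\eta+\delta\le x_j.
\]
The chosen action thus has $\Theta_{a^*}-\theta_{a^*}\le x_j$, and $w_i(h,a^*)\le\min\{M,x_j/(\Lambda_i-\lambda_i)\}$ for every $i$. Hence $\E\Theta_{a^*}\le\omega(x_j)$, and $\pi_s\le H+e_j$.
\end{proof}

We apply this to the present bias model of \cite{KO,KOR16}. The agent chooses its route through a fixed acyclic graph with positive edge costs, in which every node $v$ has a finite distance $d(v)$ to the target. It perceives the cost of its current action as multiplied by a factor $B\ge1$, which is redrawn at each step. Assume that the least value $b$ of $B$ has probability zero. Instead of taking an edge, the agent may postpone at cost $\delta$. After $N\ge1$ postponements a deadline arrives, and the remaining work is done at cost $d(v)$.

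\begin{corollary}
On every such graph, as $\delta\to0$ the expected cost of the sophisticated agent is
\[
\min\{b\,d(s),\ d(s)+N\delta\}+o(1),
\]
uniformly in $N$. In particular, it tends to $b\,d(s)$ whenever $N\delta\ge(b-1)d(s)$.
\end{corollary}
\begin{proof}
Take $\delta$ smaller than every edge cost. Subtracting $(B-1)\delta$ from all perceived costs changes no decision. Postponing is then passive, and an edge of cost $c$ has weight $c-\delta$, with $\Lambda=B-1$. The weights and the number of active actions are bounded in terms of the graph alone.

Let $d'$ be the distance to the target when each cost $c$ is replaced by $c+(b-1)(c-\delta)$. At $v$, with $i$ postponements left, the optimal remaining cost of the fee-paying agent is $\min\{d'(v),d(v)+i\delta\}$. This is nondecreasing in $i$, so the problem is $\delta$-deferrable. Since $d'(s)\to b\,d(s)$, Theorem~\ref{thm:general} gives the result.
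\end{proof}

\section{Conclusion and Further Directions}

With a fixed bias, a sophisticated agent's decision is as hard as any problem in PSPACE. With frequent decisions and a small continuous fluctuation in the bias, its payoff and behavior are determined by one ordinary stopping problem, in which the perceived cost of quitting is real. Welfare analysis often turns on whether such perceived costs should count as real losses \cite{GR}. In the regime studied here the agent loses the same amount either way.

Two of our assumptions deserve further study. The error in Theorem~\ref{thm:general} grows with the number of active actions, and we do not know the correct dependence. We also assumed that the bias is redrawn independently. It would be interesting to know how persistent it can be before the equivalence fails.

\end{document}
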